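\documentclass[english,twocolumn,aps,prl]{revtex4-1}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{babel}

\newcommand{\ud}{\uparrow\downarrow}
\newcommand{\uu}{\uparrow\uparrow}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\I}{{\cal I}}
\newcommand{\T}{{\cal T}}
\newcommand{\A}{{\cal A}}

\begin{document}

\title{Spin-resolved Bragg line shapes of a strongly interacting Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the line shapes of the spin-parallel and spin-antiparallel dynamic structure factors of a strongly interacting Fermi gas at high momentum $k$. The known universal laws describe the wings of these spectra, and diverge at the recoil frequency $\omega_r$ and at $\omega_r/2$, where most of the signal lies. Near $\omega_r/2$ both components are fixed by the momentum distribution of close pairs, and at unitarity the second frequency derivative of the spin response is proportional to the density response. Near $\omega_r$ the spin-antiparallel component has a dip of leading depth $\I\ln^2(k/k_F)/(2\pi^2k^3)$, where $\I$ is Tan's contact, and its asymmetry is an integral transform of the asymmetry of the spin-parallel component. These relations have no free parameters and hold at any temperature, to leading order in $k_F/k$.
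\end{abstract}

\maketitle

Ultracold Fermi gases near a Feshbach resonance are among the few strongly correlated systems for which exact results are available \cite{Bloch,Giorgini}. Many of these follow from the form of the wavefunction when two atoms approach each other, and involve a single many-body quantity, Tan's contact \cite{Tan,Braaten}. Bragg spectroscopy allows such results to be tested in the dynamics \cite{Veeravalli}. Hoinka {\it et al.} \cite{Hoinka} measured the spin-parallel and spin-antiparallel dynamic structure factors, $S_{\uu}$ and $S_{\ud}$, and found three features at high momentum. The two components coincide near half the recoil frequency $\omega_r$, $S_{\ud}$ turns negative near $\omega_r$, and it then decays with a universal $\omega^{-5/2}$ tail.

Exact theory has so far described the wings of these features. The operator product expansion (OPE) gives the response at large momentum and fixed $\omega/\omega_r$ \cite{Son,HuLiu,Goldberger,Hofmann,Nishida}, but diverges at $\omega_r/2$ and $\omega_r$. Hofmann and Zwerger \cite{HZ} showed how the impulse approximation \cite{Hohenberg} takes over from the OPE near $\omega_r$ in the density response. That approximation, however, gives zero for $S_{\ud}$ and does not contain the pair peak. Calculations in these two regions have relied on approximations such as time-dependent mean-field theory \cite{Combescot,Zou} or the virial expansion \cite{HuLiu}.

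In this letter we obtain the asymptotically exact line shapes in both regions, Eqs.~(\ref{pair}) and (\ref{atom}). They remove the divergences and join onto the OPE, so that the leading high momentum form of $S_{\ud}$ is known from the pair peak through to the tail. Eliminating the many-body correlation functions that enter them gives three parameter-free relations for the measured spectra, Eqs.~(\ref{rel1}), (\ref{rel2}) and (\ref{rel3}).

The calculation is possible because a fast atom crosses the correlation length of the gas before the other atoms have time to move. This idea underlies the theory of final-state effects in neutron scattering \cite{Gersch,Silver} and the short-time approximation for nuclei \cite{Pastore}, both of which express the response through the two-body density matrix. Related factorisations are known for few-body breakup reactions \cite{HammerSon,Briceno}. For zero-range interactions the cross section falls as $k^{-2}$, which turns this picture into a controlled expansion.

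We consider a uniform, spin-balanced gas with zero-range interactions and scattering length $a$, in equilibrium at temperature $T$ and chemical potential $\mu$. We set $\hbar=m=k_B=1$, so that $\omega_r=k^2/2$, and take ${\bf k}$ along $z$. Let $Q$ be the largest of $k_F$, $T^{1/2}$ and $1/|a|$. All results refer to $k\gg Q$, and error estimates are given up to logarithms. The structure factors per unit volume are $S_{\sigma\sigma'}=-{\rm Im}\,\chi_{\sigma\sigma'}/\pi$, with
\begin{equation}
\chi_{\sigma\sigma'}(k,\omega)=\frac1V\Big\langle\hat\rho_\sigma\,\frac{1}{\omega+E-H+i0}\,\hat\rho^\dagger_{\sigma'}\Big\rangle .
\end{equation}
Here $\hat\rho^\dagger_\sigma=\sum_{j\in\sigma}e^{i{\bf k}\cdot{\bf r}_j}$, and the average runs over initial eigenstates with energy $E$. The density and spin responses are $S_{D,S}=2(S_{\uu}\pm S_{\ud})$. At fixed $x=\omega/\omega_r>1/2$, $x\neq1$, the OPE gives \cite{Son,HuLiu}
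\begin{equation}
S_{\ud}=\frac{\I}{2\pi^2k^3}\left[\frac{L}{x}-\frac{L^2-\pi^2\Theta(1-x)}{\sqrt{2x-1}}\right],
\label{ope}
\end{equation}
where $L=\ln[(x+\sqrt{2x-1})/|x-1|]$ and $\I$ is the contact per unit volume. This expression fails within the Doppler width $kQ$ of $\omega_r/2$ and of $\omega_r$. We call these intervals the pair window and the atomic window.

To describe them we first introduce the relevant properties of the unperturbed gas. The pair field $\phi$ is defined by the short-distance limit
\begin{equation}
\psi_\dn({\bf R}-\tfrac{\bf r}{2})\,\psi_\up({\bf R}+\tfrac{\bf r}{2})\to\frac{\phi({\bf R})}{4\pi}\left(\frac1r-\frac1a\right),
\end{equation}
and $\I=\langle\phi^\dagger\phi\rangle$. The Fourier transform $N(K)$ of $\langle\phi^\dagger(0)\phi({\bf r})\rangle$ is the momentum distribution of close pairs \cite{Werner}. It obeys $\int_{\bf K}N=\I$, where $\int_{\bf K}=\int d^3K/(2\pi)^3$. In the superfluid it consists of a condensate term $(2\pi)^3\I_0\delta({\bf K})$, with $\I_0=|\langle\phi\rangle|^2$, and a remainder $\tilde N(K)$. We also need two correlation functions on a straight line,
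\begin{gather}
W(s)=\langle\phi^\dagger(0)\,\psi_\dn(-s\hat{\bf z})\psi_\up(0)\rangle,\\
\Gamma(s,s')=\langle\psi^\dagger_\up(s'\hat{\bf z})\psi^\dagger_\dn(0)\,\psi_\dn(-s\hat{\bf z})\psi_\up(0)\rangle .
\end{gather}
Both are real because the Hamiltonian is real. As $s\to0$, $W\to\I/(4\pi s)$ and $\Gamma\to W(s')/(4\pi s)$.

The function $W$ is measurable. Let $P_1(p,\Omega)$ be the spectral weight for removing an atom of given spin with momentum $p$ and energy $\Omega$, as in photoemission \cite{Stewart}. Its frequency integral is the momentum distribution $n(p)$. The equation of motion $[\psi_\dn,H]=-\frac12\nabla^2\psi_\dn+\psi_\up^\dagger\phi$ fixes its first moment, and shows that the three-dimensional Fourier transform of $W$ is
\begin{equation}
w(p)=\int d\Omega\,\big(\tfrac12p^2-\Omega\big)P_1(p,\Omega).
\label{w}
\end{equation}
At large momentum $w(p)\to\I/p^2$.

We expand the response by separating momentum regions \cite{Beneke}. If $j$ fast atoms share the momentum ${\bf k}$, their kinetic energy is stationary only when each carries ${\bf k}/j$, and it then equals $\omega_r/j$. Any other sharing dephases within a time $1/k^2$ and a distance $1/k$, and is represented by local operators. Near $\omega_r/j$ we therefore retain $j$ fast atoms and the slow gas, coupled by local vertices. Each additional unit of scaling dimension in a slow operator costs a factor $Q/k$. The dimensions are $3/2$ for $\psi$, 2 for $\phi$, 4 for a $p$-wave pair and at least 4.27 for the removal of three atoms \cite{Son,NishidaSon}, so clusters with $j\geq3$ can be neglected. The coefficients of the vertices do not depend on the state and are found by matching to few-body solutions. This separation of scales is also the premise of the OPE. We use it in the same way, and do not claim a mathematical proof of the error estimates.

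All the coefficients we need follow from one $\ud$ pair. Consider an eigenstate $e^{i{\bf K}\cdot{\bf R}}u({\bf r})$ with relative energy $\epsilon$, where ${\bf r}={\bf r}_\up-{\bf r}_\dn$ and $u\to A(1/r-1/a)/4\pi$. The Schr\"odinger equation reads $(q^2-\epsilon)\tilde u({\bf q})=A$. After absorbing $({\bf k},\omega)$ the pair has relative energy
\begin{equation}
p^2=\omega'-k^2/4+\epsilon,\qquad \omega'=\omega-kK_z/2 .
\end{equation}
The relative resolvent is $G_0+G_0|0\rangle\T\langle0|G_0$, with $G_0(r)=-e^{ipr}/4\pi r$ and $\T=4\pi/(a^{-1}+ip)$. Since $\hat\rho^\dagger_{\up,\dn}$ multiply $u$ by $e^{\pm i{\bf k}\cdot{\bf r}/2}$,
\begin{gather}
\chi_{\ud}=\T M\bar M+\int_{\bf q}\frac{\tilde u^*({\bf q}-{\bf k})\,\tilde u({\bf q})}{D},\\
M=\int d^3r\,G_0(r)\,e^{-i{\bf k}\cdot{\bf r}/2}u({\bf r})=\int_{\bf q}\frac{\tilde u({\bf q})}{D}.
\end{gather}
Here $D=p^2-({\bf q}-{\bf k}/2)^2+i0$, and $\bar M$ is $M$ with $u({\bf r})$ replaced by $u^*({\bf r})$. We now use the identity $[q^2-\epsilon]+[({\bf q}-{\bf k})^2-\epsilon]=2\omega'-2D$ together with the Schr\"odinger equation. This gives, without approximation,
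\begin{equation}
\chi_{\ud}=\T M\bar M+\frac{A^*M+A\bar M}{2\omega'}+\int\!d^3r\,\frac{e^{-i{\bf k}\cdot{\bf r}}|u|^2}{\omega'} .
\label{two}
\end{equation}
At large $k$ the last term tends to the real value $|A|^2/(8k\omega')$.

We begin with the pair window, where $\nu=\omega-\omega_r/2$ and $p^2$ are of order $kQ$. The leading vertex removes a slow pair, through $\phi$, and creates a fast $s$-wave pair. The integral for $M$ is dominated by $r\sim1/k$, which gives
\begin{equation}
M=-\frac{A}{4k}\left[1+\frac{4(ip-a^{-1})}{\pi k}+O\Big(\frac{p^2}{k^2}\Big)\right],
\end{equation}
whichever spin absorbs the momentum. Because $(ip-a^{-1})\T=4\pi-2\T/a$, the second term changes ${\rm Im}\,\chi$ only at relative order $1/ka$. The middle term of Eq.~(\ref{two}) contributes at relative order $p^2/k^2$. The absorptive part is thus that of $\T|A|^2/16k^2$.

In the many-body system $|A|^2$ is replaced by the spectral weight $P_2(K,\Omega)$ for removing a pair with $\phi$. The fast pair propagates as in vacuum, since its atoms collide with the gas only at a rate of order $n/k$, where $n$ is the total density. Hence
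\begin{equation}
S_{\sigma\sigma'}=\int_{\bf K}\int d\Omega\,\frac{P_2(K,\Omega)}{16k^2}\,\varrho\Big(\omega+\Omega-\frac{|{\bf k}+{\bf K}|^2}{4}\Big),
\end{equation}
where $\varrho=-{\rm Im}\,\T/\pi$ is
\begin{equation}
\varrho(E)=\frac{4\sqrt E\,\Theta(E)}{E+a^{-2}}+\frac{8\pi}{a}\Theta(a)\,\delta(E+a^{-2}).
\end{equation}
For noncondensed pairs, $\Omega-K^2/4\sim Q^2$ is negligible compared with the Doppler shift. Condensed pairs have no Doppler shift and have $\Omega=2\mu$ exactly. With relative error $Q/k$, we find
\begin{multline}
S_{\uu}=S_{\ud}=\frac{1}{16k^2}\Big[\I_0\,\varrho(\nu+2\mu)\\
+\int_{\bf K}\tilde N(K)\,\varrho(\nu-\tfrac12kK_z)\Big].
\label{pair}
\end{multline}
For $\nu\gg kQ$ this reduces to $\I/(4k^2\sqrt\nu)$, which is the $x\to1/2$ limit of Eq.~(\ref{ope}).

At unitarity $\varrho=4/\sqrt E$, so the pair peak is an Abel transform of the distribution of $K_z$ and can be inverted to measure it. The condensate adds an inverse square root edge at $\omega=\omega_r/2-2\mu$, which is rounded only over the collision rate $n/k$. Within $Q^2$ of the edge, it exceeds the Doppler-broadened part by a factor of order $(k/Q)^{1/2}$. Its position gives the chemical potential and its strength gives the squared order parameter $\I_0$. This puts the use of the pair peak to detect condensation \cite{Lingham} on a quantitative footing. A condensation peak has also been discussed for radio-frequency dimer projection \cite{Peng}.

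The difference between $S_{\uu}$ and $S_{\ud}$ is of higher order, but can be calculated separately. The spin operator $\hat\rho^\dagger_\up-\hat\rho^\dagger_\dn$ reverses the parity of the relative motion, so either the fast pair or the removed pair must be in a $p$ wave. In the first case there is no final-state interaction, and the amplitude is $\tilde u({\bf p}-{\bf k}/2)-\tilde u({\bf p}+{\bf k}/2)\simeq32A\,{\bf p}\cdot{\bf k}/k^4$. Squaring, averaging over angles and multiplying by the density of states $p/4\pi^2$ gives
\begin{equation}
S_S=\frac{256}{3\pi^2k^6}\int_{\bf K}N(K)\,(\nu-\tfrac12kK_z)_+^{3/2},
\label{spin}
\end{equation}
where the subscript restricts the integral to positive arguments. The second case involves the dimension-four pair operator and is smaller by $(Q/k)^2$. It follows that $S_S/S_D\sim(Q/k)^2$ throughout the window, which explains why the two measured components coincide there. At unitarity we can eliminate $N(K)$ by differentiating Eq.~(\ref{spin}) twice and comparing with Eq.~(\ref{pair}). On the Doppler scale,
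\begin{equation}
\omega_r^2\,\frac{\partial^2S_S}{\partial\omega^2}=\frac{16}{\pi^2}\,S_D .
\label{rel1}
\end{equation}

We now turn to the atomic window and write $\omega=\omega_r+ky$, with $y\sim Q$. A single fast atom, with field $h_\sigma$, travels along $z$ for a time $t\sim1/kQ$. Its propagator over a distance $s$ is $e^{iys}/ik$. The motion of the slow gas and the spreading of the fast atom are both corrections of order $Q^2t\sim Q/k$. Conservation of each spin population restricts the Bragg vertex to
\begin{equation}
\hat\rho_\dn^\dagger\to h_\dn^\dagger\psi_\dn+\frac{c}{k^2}\,h_\up^\dagger\psi_\dn^\dagger\phi+\frac{c'}{k^2}\,h_\dn^\dagger\psi_\up^\dagger\phi+\dots,
\end{equation}
where the one-body term is fixed exactly by the single atom problem. Collisions have amplitude $\T\simeq8\pi/ik$, so each costs a factor $\T nt\lesssim(Q/k)^2$, as do the vertices $c$ and $c'$.

To contribute to $\chi_{\ud}$ the fast atom must be created by $\hat\rho_\dn^\dagger$ and removed by $\hat\rho_\up$, and so has to exchange its spin with the gas. It can do this in a collision, $h_\up^\dagger\psi_\dn^\dagger h_\dn\psi_\up$, which gives a double integral of $\Gamma(s,s')$ along its path. It can also do so at either Bragg vertex, which gives a single integral of $W(s)$. Together with a local term proportional to $\I$, these are all the contributions of order $k^{-3}$. Each is the equal-time average of a two-body operator, so Eq.~(\ref{two}) determines its coefficient.

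To carry out the matching we set $p\simeq k/2+y-K_z/2$ and write $u=Ae^{-\kappa r}/4\pi r+v$, with any $\kappa$ of order $Q$. The first part gives exactly
\begin{equation}
M=\frac{A}{4\pi ik}\ln\frac{p+k/2+i\kappa}{p-k/2+i\kappa}.
\label{yukawa}
\end{equation}
The remainder $v$ is bounded. Integrating by parts in the polar angle, its angular integral against $e^{-i{\bf k}\cdot{\bf r}/2}$ is, to leading order,
\begin{equation}
\frac{4\pi}{ikr}\big[e^{ikr/2}v(-r\hat{\bf z})-e^{-ikr/2}v(r\hat{\bf z})\big].
\end{equation}
After multiplication by $G_0$ the first term oscillates as $e^{ikr}$ and is smaller by $Q/k$. The second gives $(ik)^{-1}\int_0^\infty ds\,e^{i(y-K_z/2)s}v(s\hat{\bf z})$. The factor $e^{-iK_zs/2}$ is the centre of mass wavefunction for atoms at $0$ and $-s\hat{\bf z}$. Adding the two parts, $4\pi ikM$ is the matrix element of
\begin{multline}
\A=\int_0^\infty\!ds\,e^{iys}\Big[4\pi\psi_\dn(-s\hat{\bf z})\psi_\up(0)-\frac{e^{-\kappa s}}{s}\phi(0)\Big]\\
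+\phi(0)\ln\frac{k}{y+i\kappa}.
\label{A}
\end{multline}
Here we have used $\int_0^\infty ds\,(e^{iy's}-e^{iys})e^{-\kappa s}/s=\ln[(y+i\kappa)/(y'+i\kappa)]$, with $y'=y-K_z/2$. The same formula shows that $\A$ is independent of $\kappa$. Similarly, $\bar M$ corresponds to an operator $\bar\A$, obtained from Eq.~(\ref{A}) by replacing the pair of fields with $\psi^\dagger_\up(s\hat{\bf z})\psi_\dn^\dagger(0)$ and $\phi$ with $\phi^\dagger$. Inserting these in Eq.~(\ref{two}), with $2\omega'\simeq k^2$, gives
\begin{equation}
\chi_{\ud}=\frac{i}{2\pi k^3}\Big\langle\bar\A\A-\frac{\phi^\dagger\A+\bar\A\phi}{2}\Big\rangle+\frac{\I}{4k^3}.
\label{chi}
\end{equation}
This has the form required by the vertices above, and therefore holds in the many-body state.

The dependence on $k$ can now be made explicit. Spin symmetry allows us to define $\Lambda$ by $\langle\phi^\dagger\A\rangle=\langle\bar\A\phi\rangle=\I\Lambda$. We substitute $4\pi W(s)=(2/\pi s)\int_0^\infty dp\,p\,w(p)\sin ps$ and use
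\begin{equation*}
\int_0^\infty\!\frac{ds}{s}\,e^{iys}\sin ps=\frac\pi2\Theta(p-|y|)+\frac i2\ln\Big|\frac{p+y}{p-y}\Big| .
\end{equation*}
The result is $\Lambda=\ell-i(\pi/2-\alpha)$, where
\begin{gather}
\ell(y)=\frac1\I\int_{|y|}^k dp\,p\,w(p),\\
\alpha(y)=\frac1{\pi\I}\int_0^\infty dp\,p\,w(p)\ln\Big|\frac{p+y}{p-y}\Big| .
\label{alpha}
\end{gather}
Next, $\langle\bar\A\A\rangle=\I\Lambda^2+\langle(\bar\A-\Lambda\phi^\dagger)(\A-\Lambda\phi)\rangle$, and $k$ cancels from the last term. Taking the imaginary part of Eq.~(\ref{chi}), we obtain, with an error of order $k^{-4}$,
\begin{equation}
S_{\ud}=-\frac{\I}{2\pi^2k^3}\Big[\ell^2-\ell-\Big(\frac\pi2-\alpha\Big)^2\Big]+\frac{R(y)}{k^3},
\label{atom}
\end{equation}
where
\begin{multline}
R(y)=-8\int_0^\infty\!ds\int_0^\infty\!ds'\,\cos[y(s+s')]\\
\times\Big[\Gamma(s,s')-\frac{W(s)W(s')}{\I}\Big].
\label{R}
\end{multline}
The $1/s$ and $1/s'$ singularities cancel in the bracket, so Eq.~(\ref{atom}) is finite at $\omega_r$. For $|y|\gg Q$ we have $\ell\to\ln(k/|y|)$, $\alpha\to(\pi/2)\,{\rm sgn}\,y$ and $R\to0$. This recovers the $x\to1$ limit of Eq.~(\ref{ope}), including its step.

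The remainder $R$ is independent of $k$ and even in $y$. Both the logarithmic growth and the asymmetry of $S_{\ud}$ are thus fixed by the single-particle quantity $w(p)$. Since $\partial\ell/\partial\ln k=1$ at large $k$, the spectrum develops a dip of leading depth $\I\ln^2(k/Q)/(2\pi^2k^3)$, and at fixed $y$
\begin{equation}
\frac{\partial^2(k^3S_{\ud})}{\partial(\ln k)^2}=-\frac{\I}{\pi^2}.
\label{rel2}
\end{equation}
The contact therefore governs the response at the atomic resonance as well as in the tail.

The same function $w(p)$ appears in the spin-parallel response. Collisions and two-body vertices first enter $S_{\uu}$ at order $k^{-3}$, so below this order it equals $\int_{\bf p}\int d\Omega\,P_1\,\delta(\omega+\Omega-|{\bf k}+{\bf p}|^2/2)$. Expanding in $p^2/2-\Omega$ and using Eq.~(\ref{w}) gives
\begin{equation}
S_{\uu}=\frac1k\int_{\bf p}n(p)\,\delta(y-p_z)+\frac{y\,w(|y|)}{4\pi^2k^2}.
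\label{par}
\end{equation}
This is the impulse approximation with its familiar binding correction \cite{Gersch}. The first term is even in $y$, so the odd part of $S_{\uu}$ measures $w$ directly. Let us define $S^-(\delta)=[S(\omega_r+\delta)-S(\omega_r-\delta)]/2$. Equation (\ref{atom}) gives $S^-_{\ud}=-\I\alpha/2\pi k^3$, and with Eqs.~(\ref{alpha}) and (\ref{par}) this becomes
\begin{equation}
S^-_{\ud}(\delta)=-\frac1{\omega_r}\int_0^{\delta_c}d\delta'\,S^-_{\uu}(\delta')\ln\Big|\frac{\delta'+\delta}{\delta'-\delta}\Big| .
\label{rel3}
\end{equation}
The integrand falls as $1/\delta'^2$, so any choice such as $\delta_c=\omega_r/4$ changes the result only at relative order $Q/k$. Equation (\ref{rel3}) links two spectra taken at the same momentum and requires no knowledge of the state of the gas. It shows that the odd part of $S_{\ud}$ falls from $\I/4k^3$ to $-\I/4k^3$ across the atomic peak. This drop, together with the dip, accounts for the negative response above $\omega_r$.

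The line shape can be evaluated completely in two limits. For a dilute condensate of dimers, $W=\I e^{-s/a}/4\pi s$ and $\Gamma=W(s)W(s')/\I$. Then
\begin{equation}
\ell=\ln\frac{ka}{\sqrt{1+a^2y^2}},\quad\alpha=\arctan ay,\quad R=0 .
\end{equation}
For the unitary gas at high temperature we need the two-body thermal kernel. It is the product of a centre of mass factor $(T/\pi)^{3/2}e^{-T({\bf R}-{\bf R}')^2}$ and a relative factor
\begin{equation*}
\Big(\frac T{4\pi}\Big)^{3/2}e^{-T({\bf r}-{\bf r}')^2/4}+\Big(\frac T{4\pi}\Big)^{1/2}\frac{e^{-T(r+r')^2/4}}{2\pi rr'},
\end{equation*}
whose second term replaces the Dirichlet condition in the $s$ wave by a Neumann condition. To second order in the fugacity, $\I=8\pi^2n^2/T$ and
\begin{equation}
\Gamma=\frac{n^2}{4}e^{-T(s^2+s'^2)/2}+\frac{\I\,e^{-T(s+s')^2/2}}{16\pi^2ss'} .
\end{equation}
We write each Gaussian as an average $\langle e^{-iqs}\rangle_q$ over a normal variable $q$ of variance $T$. Equation (\ref{chi}) then yields
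\begin{multline}
k^3S_{\ud}=-\frac{\I}{2\pi^2}\big\langle L_q^2-L_q-\pi^2\Theta(q-y)\big\rangle_q\\
+2n^2\,{\rm Re}\Big\langle\frac1{y-q+i0}\Big\rangle_q^2,
\end{multline}
with $L_q=\ln(k/|y-q|)$. Its odd part is $S^-_{\ud}=-(\I/4k^3)\,{\rm erf}(y/\sqrt{2T})$. The last term, which arises from collisions between uncorrelated atoms, is of the same order in the fugacity as the first. The line shape is therefore not simply a Doppler average of the OPE.

Finally, we return to the measurements of Ref.~\cite{Hoinka}. Equations (\ref{rel1}), (\ref{rel2}) and (\ref{rel3}) are linear in the spectra and the contact, and so survive averaging over a trap in the local density approximation. The observed equality of the components near $\omega_r/2$, and the direction of the sign change near $\omega_r$, agree with our results. The zero of Eq.~(\ref{ope}) lies at $x\simeq0.95$, or $|y|\simeq0.024k$. This is inside the Doppler width unless $k\gtrsim40Q$, so the OPE alone cannot describe the sign change at accessible momenta. In the tail, where it does apply, Eq.~(\ref{ope}) exceeds its $\omega^{-5/2}$ limit by a factor of 2.1 at $2\omega_r$ and 1.5 at $3\omega_r$, which accounts for part of the excess amplitude reported there. At $k=4.5k_F$, however, $kk_F\simeq0.44\,\omega_r$ and the two windows overlap. We have not fitted these data, and a quantitative test will require a larger $k/k_F$.

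In summary, we have extended the universal high momentum description of the spin-resolved response from its wings to the pair and atomic resonances. The pair peak measures the momentum distribution of close pairs, including their condensate, and at unitarity it determines the suppressed spin response. At the atomic resonance the contact sets the double-logarithmic dip in $S_{\ud}$, while the mean removal energy sets the asymmetry of both components. The functions $N$, $w$ and $R$ remain to be computed for the degenerate unitary gas. All three are equal-time averages, so quantum Monte Carlo methods could obtain them without analytic continuation.

\end{document}
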